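# A sharp cutoff criterion for non-negatively curved Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pedrotti and Salez proved that non-negatively curved chains with symmetric support exhibit cutoff when $t_{\rm mix}\gg t_{\rm mls}\log\log d$, where $1/d$ is the smallest jump rate. We show that it suffices to have
$$t_{\rm mix}\gg\min\{t_{\rm rel}\log D,\ t_{\rm mls}\log\log D\},\qquad D=\max\{3,\,d/t_{\rm mix}\},$$
and that both thresholds are optimal. In particular, cutoff is equivalent to the product condition for simple random walk on all non-negatively curved graphs of at most logarithmic degree. This equivalence was recently proved for abelian Cayley graphs. We also bound the mixing window and show that the bound is attained. The main tool is a new Harnack-type smoothing inequality that needs no chain rule.

## 1. Setting and previous results

Let $T$ be an irreducible stochastic matrix on a finite set $\mathbb X$ with $|\mathbb X|\ge2$, and let $\pi$ be its stationary law. Put $L=T-I$, $P_t=e^{tL}$ and
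$$\Gamma f(x)=\frac12\sum_yT(x,y)\big(f(y)-f(x)\big)^2 .$$
The chain is **non-negatively curved** if $\Gamma P_tf\le P_t\Gamma f$ for all $f$ and all $t\ge 0$. Equivalently, $2\Gamma_2f:=L\Gamma f-2\Gamma(f,Lf)\ge0$ for all $f$.

Write $x\to y$ if $x\ne y$ and $T(x,y)>0$, and let $d=\max_{x\to y}1/T(x,y)$. The support is **symmetric** if $x\to y$ implies $y\to x$.

Let $\|\cdot\|_{\rm TV}$ denote total variation distance. For a non-empty set $S\subseteq\mathbb X$ of initial states, put
$$t_{\rm mix}(\varepsilon)=\min\Big\{t\ge0:\max_{o\in S}\|P_t(o,\cdot)-\pi\|_{\rm TV}\le\varepsilon\Big\},\qquad w(\varepsilon)=t_{\rm mix}(\varepsilon)-t_{\rm mix}(1-\varepsilon).$$
A sequence of chains has **cutoff** if $t_{\rm mix}(1-\varepsilon)/t_{\rm mix}(\varepsilon)\to1$ for all $\varepsilon\in(0,1)$. We write $a\gg b$ for $a/b\to\infty$.

We use three further time scales.

- $t_{\rm rel}$ is the best constant in $\mathrm{Var}_\pi f\le t_{\rm rel}\,\pi(\Gamma f)$.
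- $t_{\rm mls}$ is the best constant in $\mathrm{KL}(\nu P_t|\pi)\le e^{-t/t_{\rm mls}}\,\mathrm{KL}(\nu|\pi)$.
- The warm-start mixing time $t_{\rm warm}(M,\varepsilon)$ is the least $t$ such that $\|\nu P_t-\pi\|_{\rm TV}\le\varepsilon$ for all laws $\nu\le M\pi$.

It is standard that $t_{\rm mls}\ge t_{\rm rel}/2\ge1/4$. A law $\nu\le M\pi$ has $\chi^2(\nu|\pi)\le M$ and $\mathrm{KL}(\nu|\pi)\le\log M$. So for $\varepsilon\le1/2$, the Cauchy–Schwarz and Pinsker inequalities give
$$t_{\rm warm}(M,\varepsilon)\le\min\Big\{t_{\rm rel}\log\frac{\sqrt M}{2\varepsilon},\ \ t_{\rm mls}\log_+\frac{\log M}{2\varepsilon^2}\Big\}.\tag{1}$$

For non-negatively curved diffusions, Salez [S2] proved that the **product condition** $t_{\rm mix}\gg t_{\rm rel}$ implies cutoff. On finite spaces this is false. The first criterion for non-negatively curved chains is in [S1]. The best ones known to me are the following.

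1. **Symmetric support.** Cutoff holds if $t_{\rm mix}\gg t_{\rm mls}\log\log d$ (Pedrotti and Salez [PS1]), or if $t_{\rm mix}\gg t_{\rm rel}\log d$ ([S3, Theorem 5.3]).

2. **General support.** Cutoff holds if $t_{\rm mix}\gg k^4(1+\log d)^2t_{\rm rel}^2$, provided every jump can be undone in at most $k$ jumps (Okamura [O]).

3. **Local product condition.** For any chain, $w(\varepsilon)=O_\varepsilon(1/\gamma_\star)$, where $\gamma_\star$ is the infimum over $t$ of the Poincaré constants of the laws $P_t(o,\cdot)$ (Pedrotti and Salez [PS3]). The curvature is a lower bound on $\gamma_\star$, but this bound is void in curvature zero.

4. **Abelian groups.** For random walks on abelian groups, Blachar, Hermon and Salez [BHS] proved
$$w(\varepsilon)\le C_\varepsilon\sqrt{t_{\rm mix}\,t_{\rm rel}\max\{1,\log(d/t_{\rm mix})\}}.\tag{2}$$
They deduced that cutoff is equivalent to the product condition when $d=O(\log|\mathbb X|)$. Their proof represents the walk as an image of independent Poisson processes.

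## 2. New results

A **conjugacy-invariant walk** is a chain $T(x,y)=p(yx^{-1})$ on a finite group, where $p$ is constant on conjugacy classes. Its support need not be symmetric. Such walks are non-negatively curved, and they include all abelian walks.

Call a chain **admissible** if it is non-negatively curved with symmetric support, or if it is a conjugacy-invariant walk.

**Theorem 1 (criterion).** Consider a sequence of chains with arbitrary sets $S$. Fix $\varepsilon_0\in(0,1)$, suppose $t_*=t_{\rm mix}(\varepsilon_0)>0$, and put $D=\max\{3,d/t_*\}$.

(a) Admissible chains have cutoff if $t_{\rm warm}(D^k,\varepsilon)=o(t_*)$ for all fixed $k\ge1$ and $\varepsilon\in(0,1/2)$. In particular, they have cutoff if
$$t_*\gg\min\{t_{\rm rel}\log D,\ t_{\rm mls}\log\log D\}.\tag{3}$$

(b) Non-negatively curved chains with arbitrary support have cutoff if $t_*\gg t_{\rm rel}+d$.

**Corollary 2 (product condition).** Consider a sequence of non-negatively curved reversible chains, or of conjugacy-invariant walks, with $S=\mathbb X$. Assume that
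$$d=O\big(t_{\rm mix}(1/4)\big)\qquad\text{or}\qquad d=O\Big(1+\log\frac1{\max\pi}\Big).$$
Then cutoff occurs if and only if $t_{\rm mix}(1/4)\gg t_{\rm rel}$. This applies to all non-negatively curved simple random walks on graphs of maximum degree $O(\log|\mathbb X|)$.

**Theorem 3 (window).** Let $\varepsilon\in(0,1/2)$ and $t_0=t_{\rm mix}(1-\varepsilon)$. There is a constant $C_\varepsilon$, depending only on $\varepsilon$, such that every admissible chain satisfies
$$w(\varepsilon)\le C_\varepsilon\big(R+\sqrt{t_0R}\big),\qquad R=t_{\rm rel}\log\Big(e+\frac d{t_{\rm rel}}\Big),\tag{4}$$
$$w(\varepsilon)\le t_{\rm mls}\Big[C_\varepsilon+2\log\Big(1+\frac{t_0}{t_{\rm mls}}\Big)+\log\log\Big(e+\frac d{t_{\rm mls}}\Big)\Big].\tag{5}$$
For non-negatively curved chains with arbitrary support, (4) holds with $R=t_{\rm rel}+d$.

**Proposition 4 (optimality).** Implied constants below are absolute.

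(a) There is a sequence of admissible chains without cutoff for which $D\to\infty$ and $t_*\gtrsim t_{\rm rel}\log D$. There is another for which $D\to\infty$ and $t_*\gtrsim t_{\rm mls}\log\log D$.

(b) For every integer $J\ge2$ and all $N\ge N_0(J)$, there is an admissible chain with an initial state such that
$$t_{\rm rel}\asymp1,\qquad \log d\asymp J,\qquad t_{\rm mix}(3/4)\asymp N,\qquad w(1/4)\asymp\sqrt{JN}.$$

(c) There is a sequence of non-negatively curved chains without cutoff for which $t_{\rm rel}\asymp1$ and $t_{\rm mix}(1/4)\asymp d\to\infty$.

**Comparison with earlier work.** Either condition in item 1, read with $d\vee3$ in place of $d$, forces $t_*\to\infty$. Hence $D\le d\vee3$ eventually, and (3) contains both conditions. Section 6.4 gives an example that satisfies (3) but none of items 1–4.

Condition (3) also extends the cutoff criterion of [BHS] from abelian walks to all admissible chains. On abelian groups their window (2) can be finer than (4), because it has $d/t_{\rm mix}$ inside the logarithm. Proposition 4(b) shows that this difference is unavoidable: (4) is attained, and (2) is false for general admissible chains. Proposition 4(c) shows that Theorem 1(a) needs a hypothesis beyond curvature.

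**Method.** As in the transport approach to diffusions of [PS2], we combine a regularization estimate with the local Poincaré inequality. Our regularization estimate, Proposition 7, is a discrete substitute for Wang's Harnack inequality [W]. Its recursive construction was suggested by Münch's modified heat equation $\partial_tu=Lu+\Gamma u$ [M]. A log-Harnack inequality for Markov chains appears in [DLZ]; we do not use it.

## 3. A smoothing inequality

In this section the chain is non-negatively curved. The identity $P_tf^2-(P_tf)^2=2\int_0^tP_b\Gamma P_{t-b}f\,db$ gives the classical local Poincaré inequalities [BGL]:
$$2t\,\Gamma P_tf\le P_tf^2-(P_tf)^2\le2t\,P_t\Gamma f.\tag{6}$$
In particular, if $u=P_rh$ with $0\le h\le1$ and $r>0$, then
$$2r\,\Gamma u\le u(1-u),\qquad\text{and}\qquad \big(u(y)-u(x)\big)^2\le\frac dr\,u(x)\big(1-u(x)\big)\ \text{ whenever }x\to y.\tag{7}$$

### 3.1 Buffers

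Let $r>0$ and $W:\mathbb X\to[0,1]$. An **$r$-buffer** for $W$ is a function $Z\ge P_rW$ such that, for all $b\ge0$ and $x\in\mathbb X$,
$$P_{b+r}W(x)\ge\tfrac13\quad\Longrightarrow\quad P_bZ(y)\ge1\ \text{ for }y=x\text{ and for all }y\text{ with }x\to y.$$
We say that **$B(r,\Lambda)$ holds**, where $\Lambda\ge1$, if every $W:\mathbb X\to[0,1]$ has an $r$-buffer with $\pi(Z)\le\Lambda\pi(W)$.

**Lemma 5.** Admissible chains satisfy $B(r,1000(1+d/r))$ for all $r>0$. All non-negatively curved chains satisfy $B(r,6)$ for $r\ge9d$.

*Proof.* **Symmetric support.** Let $u=P_{b+r}W=P_r(P_bW)$ and $x\to y$. Since $y\to x$, (7) and Cauchy–Schwarz give
$$u(x)\le u(y)+\sqrt{\tfrac dr\,u(y)(1-u(y))}\le\sqrt{(1+d/r)\,u(y)}.$$
Hence $Z=9(1+d/r)P_rW$ is an $r$-buffer.

**The case $r\ge9d$.** With the same $u$, (7) gives $|u(y)-u(x)|\le1/6$ whenever $x\to y$. Hence $Z=6P_rW$ is an $r$-buffer.

**Conjugacy-invariant walks.** Let $\xi_b$ be the walk started from the identity, so that $\xi_bx$ is the walk started from $x$. For any group element $g$,
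$$\xi_b\,gx=(\xi_bg\xi_b^{-1})\,\xi_bx.\tag{8}$$
Conjugation preserves $p$, so (8) and Jensen's inequality give the well-known bound $\Gamma P_bf\le P_b\Gamma f$. Also by (8), $x\to y$ implies $\xi_bx\to\xi_by$.

Now put $u=P_rW$ and $E=\{u\ge1/6\}$. Let $E^+$ consist of $E$ and all its out-neighbours, and set $Z=u+6\cdot\mathbf 1_{E^+}$.

Suppose $P_bu(x)\ge1/3$. Since $u\le\mathbf 1_E+1/6$, we have $\mathbb P(\xi_bx\in E)\ge1/6$. Therefore $\mathbb P(\xi_by\in E^+)\ge1/6$ if $y=x$ or $x\to y$. So $Z$ is an $r$-buffer.

It remains to bound $\pi(Z)$. Fix $x\in E$. Each out-neighbour $y$ with $u(y)<u(x)/2$ contributes at least $u(x)^2/(4d)$ to $2\Gamma u(x)$, and $2\Gamma u(x)\le u(x)/r$. So there are at most $24d/r$ such neighbours. The other out-neighbours, and $x$ itself, lie in $\{u\ge1/12\}$. As $\pi$ is uniform, Markov's inequality gives
$$\pi(E^+)\le\pi(u\ge\tfrac1{12})+\frac{24d}r\,\pi(E)\le\Big(12+\frac{144d}r\Big)\pi(W).$$
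Thus $\pi(Z)\le(73+864d/r)\,\pi(W)$. ∎

### 3.2 One step

The next lemma is the core of the argument. Starting from a function with $\Gamma g\le1$, it adds a layer of height of order $\sqrt r$ and keeps the bound $\Gamma\le1$ with no loss. It can therefore be iterated.

**Lemma 6.** Let $g:\mathbb X\to\mathbb R$ and $W:\mathbb X\to[0,1]$ satisfy $\Gamma g\le W$. Let $Z$ be an $r$-buffer for $W$, and put $\delta=\sqrt{r/2}$. Then there is a function $\tilde g$ with
$$P_{2r}g+\delta P_{2r}W\le\tilde g\le P_{2r}g+\delta P_rZ,\qquad\Gamma\tilde g\le\min\{1,\,3P_rZ\}.$$

*Proof.* For $0\le b\le r$, put
$$G_b=P_{b+r}g,\qquad u_b=P_{b+r}W,\qquad\phi_b=\min\{1,P_bZ\}.$$
Define
$$\tilde g=\frac1r\int_0^rP_{r-b}(G_b+\delta\phi_b)\,db.$$
Since $u_b\le\phi_b\le P_bZ$, the two bounds on $\tilde g$ follow.

*Step 1: a pointwise bound.* By curvature, $\Gamma G_b\le u_b$. We claim that
$$\Gamma(G_b+\delta\phi_b)\le\min\Big\{2u_b,\frac{1+u_b}2\Big\}+r\,\Gamma\phi_b.\tag{9}$$
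If $u_b(x)\ge1/3$, then $\phi_b$ equals $1$ at $x$ and at all its out-neighbours. The left side at $x$ is then $\Gamma G_b(x)\le u_b(x)$, which is at most the minimum in (9).

If $u_b(x)<1/3$, the minimum equals $2u_b(x)$. In that case (9) follows from $\Gamma(G_b+\delta\phi_b)\le2\Gamma G_b+2\delta^2\Gamma\phi_b$.

Convexity of $\Gamma$ and curvature give
$$\Gamma\tilde g\le\frac1r\int_0^rP_{r-b}\Gamma(G_b+\delta\phi_b)\,db.$$
Using (9) and $P_{r-b}u_b=u_r$, we obtain
$$\Gamma\tilde g\le\min\Big\{2u_r,\frac{1+u_r}2\Big\}+I,\qquad I:=\int_0^rP_{r-b}\Gamma\phi_b\,db.\tag{10}$$

*Step 2: bounding $I$.* Let $F(z)=(1-z)_+^2$, a $C^1$ function. For all real $z,z'$,
$$F(z')-F(z)-F'(z)(z'-z)\ge\big(\min\{1,z'\}-\min\{1,z\}\big)^2.$$
Indeed, put $a=(1-z)_+$ and $a'=(1-z')_+$. The left side is $a'^2-a^2+2a(z'-z)$, and $a(z'-z)\ge a(a-a')$.

Summing this inequality against $T(x,\cdot)$ gives
$$-\frac{\partial}{\partial b}P_{r-b}F(P_bZ)=P_{r-b}\big[LF(P_bZ)-F'(P_bZ)\,LP_bZ\big]\ge2P_{r-b}\Gamma\phi_b.$$
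Integrating over $[0,r]$, we get
$$2I\le P_rF(Z)-F(P_rZ).\tag{11}$$

*Step 3: conclusion.* Since $Z\ge u_0$, we have $F(Z)\le1-u_0$. So (11) gives $I\le(1-u_r)/2$, and (10) gives $\Gamma\tilde g\le1$.

We also have $F(Z)\le1$ and $F(z)\ge1-2z$. So (11) gives $I\le P_rZ$, and (10) gives $\Gamma\tilde g\le2u_r+P_rZ\le3P_rZ$. ∎

### 3.3 Iteration

**Proposition 7 (smoothing).** Assume $B(r,\Lambda)$. For every $h:\mathbb X\to[0,1]$ and every integer $n\ge1$, there is a function $v$ with
$$v\ge P_{2nr}h,\qquad\pi(v)\le(3\Lambda)^n\pi(h),\qquad\Gamma v\le\frac2{n^2r}.$$

*Proof.* Start from $g_0=0$ and $W_0=h$. Given $g_i$ and $W_i$ with $\Gamma g_i\le W_i\le1$, choose an $r$-buffer $Z_i$ for $W_i$ with $\pi(Z_i)\le\Lambda\pi(W_i)$. Let $g_{i+1}$ be the function given by Lemma 6, and put $W_{i+1}=\min\{1,3P_rZ_i\}$. Then
$$\Gamma g_{i+1}\le W_{i+1}\le1,\qquad W_{i+1}\ge P_{2r}W_i,\qquad\pi(W_{i+1})\le3\Lambda\,\pi(W_i).$$
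By induction, $W_i\ge P_{2ir}h$ and $\pi(W_i)\le(3\Lambda)^i\pi(h)$. The bounds of Lemma 6 then give, again by induction,
$$g_i\ge i\delta\,P_{2ir}h,\qquad\pi(g_i)\le i\delta\,(3\Lambda)^i\pi(h).$$
Take $v=g_n/(n\delta)$. ∎

With symmetric support, the buffer is $9(1+d/r)P_rW$, so the upper bounds in this induction hold pointwise. Setting $s=2nr$, we get a function $v$ with
$$P_sh\le v\le\big(27(1+2nd/s)\big)^nP_sh,\qquad\Gamma v\le\frac4{ns}.$$

## 4. Proofs of Theorems 1 and 3

**Proposition 8.** Consider a non-negatively curved chain satisfying $B(r,\Lambda)$. Let $\varepsilon\in(0,1/2)$ and $t_0=t_{\rm mix}(1-\varepsilon)$. If the integer $n\ge1$ satisfies $n^2r\ge128\,t_0/\varepsilon^3$, then
$$w(\varepsilon)\le2nr+t_{\rm warm}\big(16\varepsilon^{-2}(3\Lambda)^n,\ \varepsilon/2\big).\tag{12}$$

*Proof.* Fix $o\in S$ and write $\mu_t=P_t(o,\cdot)$. Put
$$s=2nr,\qquad M=8\varepsilon^{-2}(3\Lambda)^n,\qquad A=\{x:\mu_{t_0+s}(x)>M\pi(x)\}.$$
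Then $\pi(A)\le1/M$. Let $v$ be given by Proposition 7 for $h=\mathbf 1_A$. We have $v\ge0$ and $\pi(v)\le\varepsilon^2/8$, so $\pi(v>\varepsilon/4)\le\varepsilon/2$. Since $\|\mu_{t_0}-\pi\|_{\rm TV}\le1-\varepsilon$, it follows that
$$\mu_{t_0}(v\le\varepsilon/4)\ge\varepsilon/2.$$
Together with the upper bound in (6), this gives
$$\frac\varepsilon2\Big(\mu_{t_0}(v)-\frac\varepsilon4\Big)_+^2\le\mathrm{Var}_{\mu_{t_0}}(v)\le\frac{4t_0}{n^2r}\le\frac{\varepsilon^3}{32}.$$
Hence $\mu_{t_0}(v)\le\varepsilon/2$. As $v\ge P_s\mathbf 1_A$, we conclude that $\mu_{t_0+s}(A)\le\varepsilon/2$.

The conditioned law $\nu=\mu_{t_0+s}(\cdot\mid A^c)$ therefore satisfies $\nu\le2M\pi$ and $\|\nu-\mu_{t_0+s}\|_{\rm TV}\le\varepsilon/2$. After a further time $t_{\rm warm}(2M,\varepsilon/2)$, the chain is within $\varepsilon$ of $\pi$. This holds for every $o\in S$. ∎

**Proof of Theorem 3.** By Lemma 5, for an admissible chain we may take $3\Lambda=3000(1+d/r)$.

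To prove (4), take $r=R$ and $n=1+\lfloor\sqrt{128t_0/(\varepsilon^3r)}\rfloor$. Since $r\ge t_{\rm rel}$, we have $t_{\rm rel}\log(3\Lambda)\le10r$. By (12) and (1),
$$w(\varepsilon)\le2nr+5nr+t_{\rm rel}\log(4/\varepsilon^2)\le C_\varepsilon\big(r+\sqrt{t_0r}\big).$$
For arbitrary support, the same computation applies with $r=9(t_{\rm rel}+d)$ and $\Lambda=6$.

To prove (5), take $n=1+\lfloor128t_0/(\varepsilon^3t_{\rm mls})\rfloor$ and $r=t_{\rm mls}/n$. Then $n^2r\ge128t_0/\varepsilon^3$ and $2nr=2t_{\rm mls}$. Moreover,
$$\log\big(16\varepsilon^{-2}(3\Lambda)^n\big)\le C_\varepsilon\,n\log\Big(e+\frac{nd}{t_{\rm mls}}\Big)\le C_\varepsilon\,n^2\log\Big(e+\frac d{t_{\rm mls}}\Big).$$
Now apply (12) and the second bound in (1). ∎

**Proof of Theorem 1.** Fix $0<\varepsilon<\min\{\varepsilon_0,1-\varepsilon_0\}$, so that $t_{\rm mix}(1-\varepsilon)\le t_*\le t_{\rm mix}(\varepsilon)$. It suffices to prove $w(\varepsilon)=o(t_*)$. Part (b) follows at once from the last statement of Theorem 3.

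For (a), fix an integer $n\ge1$ and put $r=128t_*/(\varepsilon^3n^2)$. Then $d/r\le n^2D$. Since $D\ge3$, there is $k=k(n,\varepsilon)$ such that
$$16\varepsilon^{-2}\big(3000(1+d/r)\big)^n\le D^k.$$
Proposition 8 gives
$$\frac{w(\varepsilon)}{t_*}\le\frac{256}{\varepsilon^3n}+\frac{t_{\rm warm}(D^k,\varepsilon/2)}{t_*}.$$
The last term tends to $0$ along the sequence, and $n$ is arbitrary. This proves cutoff.

Finally, (1) bounds $t_{\rm warm}(D^k,\varepsilon)$ by $C_{k,\varepsilon}\min\{t_{\rm rel}\log D,\ t_{\rm mls}\log\log D\}$. So (3) is sufficient. ∎

## 5. Proof of Corollary 2

The following lemma replaces the counting argument used for abelian groups in [BHS].

**Lemma 9.** Consider a non-negatively curved chain, and put $\ell=\log(1/\max\pi)$. For all $x$ and $t$,
$$\|P_t(x,\cdot)-\pi\|_{\rm TV}\ge1-e^{-\ell/2}-\frac{4\sqrt{d\,t}}\ell.$$

*Proof.* Let $x\to y$ and $b>0$, and put $X=\chi^2(P_b(y,\cdot)\,|\,P_b(x,\cdot))$. Apply the lower bound in (6) at $x$ to $f=P_b(y,\cdot)/P_b(x,\cdot)$. This gives $(b/d)X^2\le X$. Hence
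$$\mathrm{KL}\big(P_b(y,\cdot)\,|\,P_b(x,\cdot)\big)\le\log(1+X)\le\log(1+d/b)\le\sqrt{d/b}.$$

Let $H_b(x)$ be the Shannon entropy of $P_b(x,\cdot)$. The backward equation gives
$$\partial_bH_b(x)=LH_b(x)+\sum_yT(x,y)\,\mathrm{KL}\big(P_b(y,\cdot)\,|\,P_b(x,\cdot)\big).$$
So $\partial_b(P_{t-b}H_b)\le\sqrt{d/b}$. Since $H_0=0$, we get $H_t\le2\sqrt{d\,t}$.

Let $E=\{z:P_t(x,z)\ge e^{-\ell/2}\}$. This set has at most $e^{\ell/2}$ points, so $\pi(E)\le e^{-\ell/2}$. By Markov's inequality, $P_t(x,E^c)\le2H_t(x)/\ell$. The lemma follows. ∎

**Sufficiency.** Put $t_*=t_{\rm mix}(1/4)$ and assume $t_*\gg t_{\rm rel}$. By (3), it is enough to show $d=O(t_*)$. Suppose then that $d=O(1+\ell)$.

- When $\ell\ge2$, Lemma 9 gives $t_*\ge\ell^2/(256d)$. So $d/t_*\le256(d/\ell)^2=O(1)$.
- When $\ell<2$, we have $d=O(1)$, while $t_*\gg t_{\rm rel}\ge1/2$.

For simple random walk, $d$ is the maximum degree and $\max\pi\le d/|\mathbb X|$. So $d=O(\log|\mathbb X|)$ implies $d=O(1+\ell)$.

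**Necessity.** This part is classical. In both cases $L$ is normal on $L^2(\pi)$, so $-L$ has an eigenvalue with real part $1/t_{\rm rel}$. Evaluating an eigenfunction at a point of maximal modulus gives
$$2\max_x\|P_t(x,\cdot)-\pi\|_{\rm TV}\ge e^{-t/t_{\rm rel}}.$$
Hence $t_{\rm mix}(\varepsilon)\ge t_{\rm rel}\log\frac1{2\varepsilon}$ for every $\varepsilon$. Under cutoff, this forces $t_*\gg t_{\rm rel}$. ∎

## 6. Examples and optimality

Rescaling $L$ rescales $d$, $t_{\rm mix}$, $t_{\rm rel}$ and $t_{\rm mls}$ by a common factor. We may therefore use unnormalized jump rates, with $1/d$ the smallest non-zero rate.

### 6.1 Proof of Proposition 4(a)

We use Pak's rank-one perturbation (see [LP, Chapter 18]). For the first threshold, sparser examples are constructed in [BHS].

Let $L_0$ generate a random walk on $\mathbb Z_2^n$, and let $1/\theta$ be its mixing time at precision $1/2$. Put
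$$Lf=L_0f+\theta\big(\pi(f)-f\big).$$
This is again an abelian walk, and its $t_{\rm rel}$ and $t_{\rm mls}$ are at most those of $L_0$. Its distance to equilibrium at time $t$ is $e^{-\theta t}$ times that of $L_0$.

With $\varepsilon_0=1/(2e)$ we get $t_*=1/\theta$, while $t_{\rm mix}(3/4)\le\log(4/3)/\theta$. So there is no cutoff. If $L_0$ uses $O(n)$ generators, then $D=2^n$ for large $n$.

By the Alon–Roichman theorem [AR], we can choose $O(n)$ generators for which simple random walk has $t_{\rm rel}=O(1)$. Lemma 9 gives $1/\theta\gtrsim n$, so $t_*\gtrsim t_{\rm rel}\log D$.

For the standard hypercube, $1/\theta\asymp n\log n$ and $t_{\rm mls}=O(n)$ [PS1, Example 1]. So $t_*\gtrsim t_{\rm mls}\log\log D$. ∎

### 6.2 Three tools, and the proof of Proposition 4(c)

**Curvature.** Suppose $Lf(x)=\sum_\sigma c_\sigma\nabla_\sigma f(x)$, where the $\sigma$ are maps of $\mathbb X$, the rates $c_\sigma$ are constants, and $\nabla_\sigma f(x)=f(\sigma x)-f(x)$. Expanding the definition gives $2\Gamma_2f(x)=\sum_{\tau,\sigma}c_\tau c_\sigma Q_{\tau,\sigma}$, where
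$$Q_{\tau,\sigma}=\tfrac12\big(f(\sigma\tau x)-f(\tau x)\big)^2+\tfrac12\big(\nabla_\sigma f(x)\big)^2-\nabla_\sigma f(x)\big(f(\tau\sigma x)-f(\tau x)\big).\tag{13}$$
If $\tau\sigma x=\tau x$, then $Q_{\tau,\sigma}\ge0$. If $\tau\sigma x=\sigma\tau x$, then
$$Q_{\tau,\sigma}=\tfrac12\big(f(\sigma\tau x)-f(\sigma x)-f(\tau x)+f(x)\big)^2\ge0.$$

**Relaxation time.** Consider a chain on $\{0,\dots,N\}$ with total jump rates at most $3$. Suppose each jump $k\to k-1$ has rate at least $1$, and that $\pi(k+1)\le\pi(k)/4$ for all $k$. Then
$$1/6\le t_{\rm rel}\le8.\tag{14}$$
The lower bound comes from the total rate. For the upper bound, normalize $f(0)=0$ and let $f^-(k)=f((k-1)_+)$. In $L^2(\pi)$ we have $\|f^-\|\le\|f\|/2$. Hence $\mathrm{Var}_\pi f\le\|f\|^2\le4\|f-f^-\|^2\le8\pi(\Gamma f)$.

**Mixing.** Let $H$ be the hitting time of $0$ from $N$. Testing the set $\{0\}$ gives a lower bound on the distance to equilibrium, and the strong Markov property gives an upper bound. Together,
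$$\Big|\,\|P_t(N,\cdot)-\pi\|_{\rm TV}-\mathbb P(H>t)\Big|\le1-\pi(0).\tag{15}$$

**Proof of Proposition 4(c).** Let $\theta=N^{-1/2}$ and $S=\{N\}$. On $\{0,\dots,N\}$, use the maps
$$\alpha x=(x-1)_+,\qquad\beta x=\min\{x+1,N\},\qquad\zeta x=0,$$
with rates $1$, $\theta$ and $\theta$.

Every pair other than $(\tau,\sigma)=(\beta,\zeta)$ satisfies $\tau\sigma x\in\{\sigma\tau x,\tau x\}$, so its term is non-negative. With $f(0)=0$, formula (13) gives
$$Q_{\beta,\zeta}\ge f(x)f(1),\qquad Q_{\zeta,\beta}\ge\tfrac12f(1)^2,\qquad Q_{\zeta,\zeta}=\tfrac12f(x)^2.$$
These three terms have the same weight $\theta^2$, and their sum is non-negative. So the chain is non-negatively curved.

Balancing the flow across the cut between $k$ and $k+1$ gives $\pi(k+1)\le\theta\pi(k)$. Hence $\pi(0)\to1$, and $t_{\rm rel}\asymp1$ by (14). Also $d=1/\theta$.

Without using $\zeta$, reaching $0$ takes time of order $N\gg1/\theta$. So $\theta H$ converges in law to a standard exponential variable. By (15), $t_{\rm mix}(\varepsilon)\sim d\log(1/\varepsilon)$, and there is no cutoff. ∎

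### 6.3 Proof of Proposition 4(b)

Let $N\ge4J$ and $S=\{N\}$. On $\{0,\dots,N\}$, use the following maps for $1\le j,k\le J$:

- $\alpha_jx=(x-j)_+$, with rate $a_j=J^{-2}+\mathbf 1_{j=1}$;
- $\beta_kx=x+k$ if $x+k\le N$ and $\beta_kx=x$ otherwise, with rate $qb_k$, where $b_k=32^{-k}$.

Here $q=e^{-C_0J}$, for a large absolute constant $C_0$. The support is symmetric, total rates are at most $3$, and $\log d\asymp J$.

**Curvature.** Fix $x$, put $m=N-x$, and normalize $f(x)=0$. Write
$$2\Gamma_2f(x)=Q_0+qQ_1+q^2Q_2,$$
where the three forms collect the pairs of type $\alpha\alpha$, the mixed pairs, and the pairs of type $\beta\beta$. Thus $Q_1=\sum_{j,k}a_jb_kQ^{jk}$, with $Q^{jk}=Q_{\alpha_j,\beta_k}+Q_{\beta_k,\alpha_j}$.

Extend $f$ by $f(y)=f(0)$ for $y<0$. The $\alpha_j$ commute, so $Q_0$ is a sum of squares. It vanishes exactly when $f$ is affine on $[x-2J,x]$.

We use an elementary perturbation fact. Let $Q,Q'$ be quadratic forms on a Euclidean space, let $V$ be a subspace, and let $0<\eta\le1$. Suppose that
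$$Q(f)\ge\eta\,\mathrm{dist}(f,V)^2,\qquad Q'(f)\ge\eta|f|^2\ \text{ on }V,\qquad\|Q'\|\le1/\eta.$$
Then $Q+qQ'\ge0$ for $0\le q\le\eta^4/2$. To see this, decompose $f$ along $V\oplus V^\perp$ and complete the square.

In each application below one can take $\eta=e^{-CJ}$, with $C$ absolute. Indeed, the weights $a_j,b_k$ lie in $[32^{-J},2]$, and recovering a function on $O(J)$ consecutive sites from the differences that appear costs only a power of $J$. So $q=e^{-C_0J}$ is small enough.

*Case 1: $J\le x\le N-2J$.* All the maps commute at $x$, so $\Gamma_2f(x)\ge0$.

*Case 2: $x<J$.* The $\beta_k$ commute at $x$, so $Q_2\ge0$. The forms $Q_0,Q_1$ involve only the sites $[0,x+J]$, and $V=\ker Q_0$ consists of the functions vanishing on $[0,x]$. On $V$, (13) gives
$$Q^{jk}=\big(f(x+k)-f(x+k-j)\big)^2+\tfrac12\big[f((x-j)_++k)^2-f(x-j+k)^2\big].$$
The bracket vanishes if $j\le x$. If $j>x$, its sum against $(b_k)$ is non-negative, because $b_k$ is decreasing. Therefore, on $V$,
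$$Q_1\ge\sum_kb_k\big(f(x+k)-f(x+k-1)\big)^2,$$
which is positive definite. Apply the perturbation fact to $Q_0$ and $Q_1$.

*Case 3: $m<J$.* The sites involved are $[x-2J,N]$. On $V=\ker Q_0$, write $f(x+i)=ci+e_i$, with $e_i=0$ for $i\le0$. Formula (13) gives:

- $Q^{jk}=(e_k-e_{k-j})^2$ if $k\le m$;
- $Q^{jk}\ge cj(ck+e_{k-j})\ge\frac12jkc^2-\frac j{2k}e_{k-j}^2$ if $m<k\le m+j$;
- $Q^{jk}=0$ if $k>m+j$.

In the middle range, telescoping and Cauchy–Schwarz give
$$\frac jk\,e_{k-j}^2\le\sum_{1\le l\le m,\ l\equiv k\ (\mathrm{mod}\ j)}(e_l-e_{l-j})^2.$$
The values of $k$ in that range are distinct modulo $j$, and $b_k\le b_l$ for $l\le m$. Hence, for each $j$,
$$\sum_kb_kQ^{jk}\ge\tfrac12b_{m+1}c^2+\tfrac12\sum_{l=1}^mb_l(e_l-e_{l-j})^2.$$
So $Q_1$ is positive definite on $V$. Apply the perturbation fact to $Q_0$ and $Q_1+qQ_2$.

*Case 4: $J\le m<2J$.* Each $\alpha_j$ commutes with each $\beta_k$ at $x$. So $Q_0+Q_1$ is a sum of squares on the sites $[x-2J,x+J]$, and its kernel $V$ consists of the multiples of $f(x+i)=i$. Dropping the commuting pairs from $Q_2$ leaves
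$$Q_2\ge Q_2':=\sum_{k+l>m}b_kb_l\Big(f(x+k)f(x+l)-\tfrac12f(x+k)^2\Big).$$
For $f(x+i)=i$, symmetrizing in $k$ and $l$ gives
$$Q_2'=\sum_{s=m+1}^{2J}32^{-s}\sum_{k=s-J}^{J}\Big(\tfrac32k(s-k)-\tfrac14s^2\Big).$$
The mean of $k(s-k)$ over $1\le k\le s-1$ is $s(s+1)/6$. Its mean over the centred subinterval $[s-J,J]$ is at least as large. So each inner sum is at least $s/4$, and $Q_2'$ is positive definite on $V$. The perturbation fact, applied to $Q_0+Q_1$ and $Q_2'$, gives
$$2\Gamma_2f(x)\ge q\,(Q_0+Q_1+qQ_2')\ge0.$$

Thus the chain is admissible.

**Relaxation time.** Set $b_l=0$ for $l>J$. Balance the flow across the cut between $k$ and $k+1$, and use that the flow into $k$ is at most $3\pi(k)$. This gives
$$\pi(k+1)\le2q\sum_{i\le k}\pi(i)b_{k+1-i}\le\frac1{16}\Big(q\pi(k)+\sum_{i<k}\pi(i)\,qb_{k-i}\Big)\le\frac{\pi(k)}4.$$
So $t_{\rm rel}\asymp1$ by (14). For $k=0$ the same bound gives $\pi(1)\le1/16$, whence $1-\pi(0)\le1/12$.

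**Window.** Fix $J$ and let $N\to\infty$. Until time $H$, the chain is a compound Poisson walk with drift $-\lambda$, where $\lambda\asymp1$, and variance rate $\Sigma^2\asymp J$, except that jumps above $N$ are suppressed. The drift is negative, so the total length of the suppressed jumps is tight as $N\to\infty$.

The central limit theorem therefore gives
$$\frac{H-N/\lambda}{\sqrt N}\ \Longrightarrow\ \mathcal N(0,\Sigma^2/\lambda^3).$$
By (15), the distance to equilibrium is within $1/12$ of $\mathbb P(H>t)$. Hence $t_{\rm mix}(3/4)\asymp N$ and $w(1/4)\asymp\sqrt{JN}$ for large $N$. ∎

### 6.4 The new criterion is strictly more general

Take $n$ independent walks on $\{0,\dots,N\}$, with $N=\lceil\log n\rceil$. Each starts from $N$, steps down at rate $1$ and steps up at rate $1/4$. This chain is reversible, and it is non-negatively curved by (13).

By (14) and tensorization, $t_{\rm rel}\asymp1$. Also $t_{\rm mix}\asymp N$. The lower bound is the travel time of one coordinate, and the upper bound follows by applying (1) to each coordinate with precision $\varepsilon/n$. Thus $D$ is bounded and (3) holds.

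The diameter bound $\mathrm{diam}\le16\,t_{\rm mls}\log(2d)$ of [PS1], applied to one coordinate, gives $t_{\rm mls}\gtrsim N$. A coordinate has variance of order $N$ at time $N/2$, so $1/\gamma_\star\gtrsim N$. After normalizing the total jump rate, $\log d\asymp N$. So the conditions in items 1–3 of Section 1 all fail. Item 4 does not apply, since $\pi$ is not uniform.

Cutoff for this product chain can also be proved directly. The example serves only to separate the criteria.
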